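\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Smooth solutions of any sign for the dyadic model]
  {Smooth solutions of any sign and Kolmogorov's spectrum for the dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every Leray--Hopf solution of the viscous dyadic model is smooth
at positive times, whatever the sign of its initial condition. This holds up to
and including the blow--up threshold $\beta=3$ when the shell ratio
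$\lambda^\beta$ is at least $12/5$, and for every $\beta<3$ when the ratio is
close enough to $1$. For ratios at least $12/5$ we also prove that positive
inviscid solutions have Onsager's critical regularity at all positive times, as
conjectured by Cheskidov and Zaya, and that their spectrum is asymptotic to
Kolmogorov's.
\end{abstract}
\maketitle

\section{Introduction}

The dyadic model \cite{FriPav04,KatPav05} is a chain of ordinary differential
equations which imitates the energy cascade of the Euler and Navier--Stokes
equations; see \cite{CheDaiFri23} for a survey. We study how much regularity the
cascade produces, with and without viscosity. Throughout, $\lambda>1$,
$\lambda_n=\lambda^n$, $X_0=0$, $H=\ell^2$, and \emph{positive} means that all
components are non--negative.

\subsection{The viscous problem}

For $\nu>0$ the equations are
\begin{equation}\label{e:viscous}
  \dot X_n=-\nu\lambda_n^2X_n+\lambda_{n-1}^\beta X_{n-1}^2
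    -\lambda_n^\beta X_nX_{n+1},
  \qquad X_n(0)=x_n,\qquad n\geq1.
\end{equation}
Cheskidov \cite{Che08} proved regularity for $\beta\leq2$ and blow--up of large
positive solutions for $\beta>3$. Barbato, Morandin and Romito
\cite{BarMorRom11} proved that positive solutions with data in $H$ are smooth
if $\lambda=2$ and $\beta\in(2,\frac52]$. Filonov \cite{Fil17} raised the
problem of removing both positivity and the choice $\lambda=2$ from their
theorem. The best result we know is due to Zhang \cite{Zha26}: positive smooth
data give global smooth solutions if $\beta\leq3$ and $\lambda^{8-2\beta}>2$.
At $\beta=3$ this requires $\lambda^\beta>2^{3/2}\approx2.83$, and it covers no
$\beta>2$ when $\lambda\leq2^{1/4}$.

We remove the assumptions on the data and enlarge the range of parameters in two
directions.

\begin{alphtheorem}\label{t:viscous}
For each $\beta_1\in(2,3)$ there is $\lambda_*(\beta_1)>1$ such that the
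following holds. Let $\beta\in(2,3]$, $\nu>0$, and assume one of the conditions
\begin{enumerate}
  \item[(i)] $\lambda^\beta\geq\frac{12}5$,
  \item[(ii)] $\lambda^{8-2\beta}>2$,
  \item[(iii)] $\beta\leq\beta_1$ and $\lambda\leq\lambda_*(\beta_1)$, for some
    $\beta_1\in(2,3)$.
\end{enumerate}
Then for every $x\in H$, every Leray--Hopf solution of \eqref{e:viscous}
satisfies
\[
  \sup_{t\in[t_0,T]}\ \sup_{n\geq1}\ \lambda_n^\gamma|X_n(t)|<\infty
  \qquad\text{for all }\gamma>0\text{ and }0<t_0<T.
\]
\end{alphtheorem}

Condition (ii) is Zhang's, and in that range the novelty is only that the data
may be rough and change sign. If $\lambda\geq1.36$, then
$\lambda^8>2(\frac{12}5)^2$, so (i) or (ii) holds for every $\beta\in(2,3]$.
For these $\lambda$, and in particular for $\lambda=2$, the threshold for
smoothness of all Leray--Hopf solutions is therefore exactly $\beta=3$. By
(iii), the threshold tends to $3$ as $\lambda\downarrow1$. By \cite{Fil17}, the
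solution is unique if $x$ is positive or if $x_n=o(\lambda_n^{2-\beta})$.

One would like to know whether the threshold is $3$ for \emph{every}
$\lambda>1$, and we do not settle this. At $\beta=3$ the ratios
$\lambda^\beta<\frac{12}5$ remain open, including $\lambda^\beta=2$. For a given
$\beta<3$, the values of $\lambda$ not covered lie in a compact subset of
$(1,1.36)$.

Two ideas are used. Under (i), the weighted distance of the pairs
$(X_n,X_{n+1})$ from the curve of stationary solutions is a Lyapunov function
(Lemma~\ref{l:lyapunov}). Under (iii), the model is close to a scalar
conservation law, and a single entropy inequality prevents the energy from
crossing a barrier (Lemma~\ref{l:barrier}).

\subsection{The inviscid problem}

When $\nu=0$ the equations become
\begin{equation}\label{e:inviscid}
  \dot X_n=\lambda_{n-1}^\beta X_{n-1}^2-\lambda_n^\beta X_nX_{n+1},
  \qquad X_n(0)=x_n,\qquad n\geq1.
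\end{equation}
The decay predicted by Kolmogorov and Onsager is $\lambda_n^{-\beta/3}$. For
$\lambda=2$ and $\beta=\frac52$, a decay exponent slightly above $\frac12$ is
propagated in \cite{BarMorRom11}. Cheskidov and Zaya \cite{CheZay16} reached
$\frac35$ and conjectured regularity up to $\frac56$. Barbato and Morandin
\cite{BarMor13} obtained, for $\lambda=2$, the exponent $\frac{\beta-1}3$ at all
positive times, and $\frac\beta3$ with a polynomial loss in $n$ at almost all
times. The same Lyapunov function gives the conjecture for positive solutions,
endpoint included.

\begin{alphtheorem}\label{t:inviscid}
Let $\lambda^\beta\geq\frac{12}5$. There are $C,\theta>0$, depending only on
$\lambda$ and $\beta$, such that for every positive $x\in H$ the solution of
\eqref{e:inviscid} satisfies
\begin{equation}\label{e:onsager}
  \sup_{n\geq1}\lambda_n^{\beta/3}X_n(t)
  \leq C\min\Bigl\{\|x\|_H^{2/3}\,t^{-1/3},\
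     \sup_{n\geq1}\lambda_n^{\beta/3}x_n\Bigr\},\qquad t>0.
\end{equation}
Moreover there is a continuous function $a\geq0$ on $(0,\infty)$ such that
\begin{equation}\label{e:spectrum}
  \bigl|\lambda_n^{\beta/3}X_n(t)-a(t)\bigr|\leq\frac{C}{t}\lambda_n^{-\theta},
  \qquad
  \|X(t)\|_H^2=2\lambda^{-\beta/3}\int_t^\infty a(s)^3\,ds,
\end{equation}
the last identity being valid also at $t=0$.
\end{alphtheorem}

Thus $a$ vanishes identically only if $x=0$, and the exponent $\frac\beta3$ is
optimal.

Sections~\ref{s:lyapunov} and~\ref{s:barrier} contain the two key lemmas and
are independent of each other. Theorem~\ref{t:viscous} is proved in
Section~\ref{s:viscous} and Theorem~\ref{t:inviscid} in
Section~\ref{s:inviscid}.

\section{The Lyapunov lemma}\label{s:lyapunov}

We pass to Kolmogorov's scaling. Set
\[
  \mu=\lambda^{2\beta/3},\qquad g=\lambda^2/\mu,\qquad \nu_n=\nu g^n,\qquad
  w_n=\lambda^{(n-1)\beta/3}X_n.
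\]
Then \eqref{e:viscous} and \eqref{e:inviscid} take the form
\begin{equation}\label{e:w}
  \dot w_n=\mu^n\bigl(w_{n-1}^2-w_nw_{n+1}-\nu_nw_n\bigr)+f_n,\qquad n\geq1,
\end{equation}
with $w_0=0$ and $f=0$. The force $f$ will serve to handle negative components.
Note that $\lambda^\beta\geq\frac{12}5$ implies $\mu>1.792$, that $\beta\leq3$
means $g\geq1$, and that $\lambda^{8-2\beta}=\mu g^4$.

In this section $\mu\geq1.79$, and either $\nu>0$ and $1\leq g\leq1.028$, or
$\nu=0$. In the latter case $g$ plays no role and we take $g=1$.

\subsection{The stationary curve}

We look for functions $\Phi_n$ such that $w_{n+1}=\Phi_n(w_n)$ describes
stationary solutions. (Such solutions, sustained by a force on the first mode,
are studied in \cite{CheFri09}.) We require $\Phi_n(0)=0$,
$\Phi_{n+1}(gy)=g\Phi_n(y)$ and
\begin{equation}\label{e:Phi}
  \Gamma_{n+1}(\Phi_n(y))=y^2,
  \qquad\text{where}\quad\Gamma_n(y)=y\bigl(\nu_n+\Phi_n(y)\bigr).
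\end{equation}
If $\nu=0$ we take $\Phi_n(y)=y$.

Suppose that \eqref{e:Phi} and $0<\Phi_n'\leq1$ hold on $(0,y]$, and set
\[
  s=\Phi_n(y)/y,\qquad u=\Phi_{n+1}(sy)/y,\qquad p=\Phi_n'(y).
\]
Equation \eqref{e:Phi} and its derivative read
\begin{equation}\label{e:su}
  \frac1s=\frac{\nu_{n+1}}y+u,\qquad\frac2p=\frac1s+s\,\Phi_{n+1}'(sy).
\end{equation}
It follows that
\begin{equation}\label{e:pu}
  \frac{2s}{1+s^2}\leq p\leq\min\{1,2s\},\qquad 0\leq s-u\leq g(1-s).
\end{equation}
The last inequality holds because $(s-u)y=g\,(\mathrm{id}-\Phi_n)(sy/g)$ and
$\mathrm{id}-\Phi_n$ is non--decreasing. Since $p\geq s$, the ratio
$\Phi_n(y)/y$ is non--decreasing.

\begin{lemma}\label{l:curve}
If $\nu>0$, there are functions $\Phi_n\in C^1([0,\infty))$ as above, with
$0<\Phi_n'<1$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
With $\Phi_n(y)=\nu_n\varphi(y/\nu_n)$, the equation is
\[
  \varphi(y)=\frac{y^2}{g\bigl(1+\varphi(\varphi(y)/g)\bigr)}.
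\]
Consider the functions holomorphic in $|y|<\frac1{10}$, real on the real axis,
with $|\varphi(y)|\leq2|y|^2$. By Cauchy's estimate they satisfy
$|\varphi'|\leq\frac14$ on $|y|\leq\frac1{50}$, so the right--hand side is a
contraction of this set in the uniform norm. The fixed point is
$y^2/g+O(y^3)$, and so $0<\varphi'<1$ for small $y>0$.

Let $(0,b)$ be the maximal interval to which $\varphi$ extends as a $C^1$
solution with $0<\varphi'<1$, and suppose $b<\infty$. The function $\varphi$ is
the inverse of $z\mapsto\sqrt{gz(1+\varphi(z/g))}$, which is $C^1$ with positive
derivative on $(0,b)$. Since $\varphi(b-)<b$, the solution extends past $b$, and
maximality forces $\varphi'(b)=1$.

Apply \eqref{e:su} and \eqref{e:pu} at $y=\nu_nb$, where $p=1$ and hence
$\frac12\leq s<1$, and also at the next point $sy$, where the ratio is $s'=u/s$.
They give
\[
  \Bigl(\frac1s-1\Bigr)^2=1-\Phi_{n+1}'(sy)\leq\frac{(1-s')^2}{1+s'^2}
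  \leq\frac{g^2}{1+s'^2}\Bigl(\frac1s-1\Bigr)^2,
\]
so $s'^2\leq g^2-1$. On the other hand
\[
  \frac1{s'}\leq\frac{g\nu_{n+1}+uy}{sy}\leq\frac g{s^2}\leq4g.
\]
Hence $16g^2(g^2-1)\geq1$, which is false for $g\leq1.028$.
\end{proof}

\subsection{The Lyapunov inequality}

For a positive sequence $w$ put $r_0=0$, $r_{n+1}=w_{n+1}-\Phi_n(w_n)$ and
$p_n=\Phi_n'(w_n)$. Let $A_n$ be the difference quotient of $\Gamma_n$ between
$w_n$ and $w_n-r_n$ (the derivative if $r_n=0$). By \eqref{e:Phi}, equation
\eqref{e:w} is $\dot w_n=-\mu^n(A_nr_n+w_nr_{n+1})+f_n$. Therefore, with $f_0=0$,
\begin{equation}\label{e:r}
  \dot r_{n+1}=\mu^n\bigl[p_n(A_nr_n+w_nr_{n+1})
     -\mu(A_{n+1}r_{n+1}+w_{n+1}r_{n+2})\bigr]+f_{n+1}-p_nf_n.
\end{equation}

\begin{lemma}\label{l:lyapunov}
There are $\sigma\in(1,\mu)$ and $c>0$, depending only on $\mu$, such that if
$w$ is positive and solves \eqref{e:w} for $n\leq N$, then for $0\leq m<N$,
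\begin{align*}
  \frac12\frac d{dt}\sum_{n=m}^{N-1}\sigma^nr_{n+1}^2
  \leq{}&-c\sum_{n=m}^{N-1}(\sigma\mu)^n|r_{n+1}|^3
     +\sum_{n=m}^{N-1}\sigma^n|r_{n+1}|\bigl(|f_n|+|f_{n+1}|\bigr)\\
  &+(\sigma\mu)^mw_m\bigl(2r_m^2+|r_mr_{m+1}|\bigr)
     +(\sigma\mu)^Nw_N|r_Nr_{N+1}|.
\end{align*}
\end{lemma}
\begin{proof}
Let $k(r)=1.32$ for $r<0$ and $k(r)=0.95$ for $r\geq0$. Set
$V_n=k(r_n)w_nr_n^2$ and
\[
  Q_n^\sigma=(\mu A_{n+1}-p_nw_n)r_{n+1}^2
    -\Bigl(p_nA_n-\frac{w_n}\sigma\Bigr)r_nr_{n+1}+V_n-\sigma\mu V_{n+1}.
\]
By \eqref{e:r}, the left--hand side in the statement equals, apart from the
force,
\[
  -\sum_{n=m}^{N-1}(\sigma\mu)^nQ_n^\sigma
  +(\sigma\mu)^m\Bigl(V_m+\frac{w_mr_mr_{m+1}}\sigma\Bigr)
  -(\sigma\mu)^N\Bigl(V_N+\frac{w_Nr_Nr_{N+1}}\sigma\Bigr).
\]
It is enough to show that
\begin{equation}\label{e:Q}
  Q_n^1\geq c\bigl(w_nr_n^2+(w_n+w_{n+1})r_{n+1}^2\bigr).
\end{equation}
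Indeed, the right--hand side absorbs $Q_n^\sigma-Q_n^1$ for $\sigma$ close to
$1$, and $|r_{n+1}|\leq w_n+w_{n+1}$.

Since $\sqrt{\Gamma_{n+1}}=\Phi_n^{-1}$ has slope at least $1$,
\begin{equation}\label{e:Aplus}
  A_{n+1}\geq w_n+\Phi_n^{-1}(w_{n+1})\geq2w_n+r_{n+1}
  \qquad\text{if }r_{n+1}\geq0.
\end{equation}
If $w_n=0$, then $r_n\leq0\leq r_{n+1}=w_{n+1}$, and \eqref{e:Q} follows from
\eqref{e:Aplus}. Otherwise we may assume $w_n=1$, by homogeneity in $(w,\nu)$.
Use the notation $s,u,p$ of \eqref{e:su} with $y=1$, and write $z=w_{n+1}$,
$r=r_n$, $r'=r_{n+1}=z-s$ and $\delta=1-s$. Then
\[
  Q_n^1=k(r)r^2-(pA_n-1)rr'+b\,r'^2,\qquad b=\mu\bigl(A_{n+1}-k(r')z\bigr)-p.
\]

\emph{The cross term.} Since $0\leq\Phi_n'\leq1$, we have
$\nu_n+s\leq A_n\leq\nu_n+s+1+r^-$, where $r^-=\max\{-r,0\}$. From
$g\nu_n=\frac1s-u$ and \eqref{e:pu},
\[
  \frac12\Bigl(\frac1s+s\Bigr)\leq\nu_n+s\leq\frac1s+\delta.
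\]
Using the bounds on $p$ in \eqref{e:pu} we obtain
\begin{equation}\label{e:cross}
  0\leq pA_n-1\leq B+r^-,\qquad
  B=\begin{cases}\frac1s+\delta,&s\geq\frac12,\\ \frac52,&s<\frac12.\end{cases}
\end{equation}
(For $s<\frac12$ we used $2s(\frac1s+\delta+1)-1=1+4s-2s^2\leq\frac52$.)
When $s\geq\frac12$, put $\omega=\delta^2/s$. Then
$\delta^2\leq\omega\leq\delta\leq\frac12$, $\frac1s=1+\delta+\omega$,
$\delta(\delta+\omega)=\omega$, and
\begin{equation}\label{e:B}
  B^2=1+4\delta+6\omega+\omega^2\leq1+4\delta+6.5\,\omega.
\end{equation}

We claim that $b\geq c(1+z)$ always, and that if $rr'>0$ then
\begin{equation}\label{e:disc}
  Q_n^1\geq ar^2-B|rr'|+br'^2\quad\text{with}\quad
  a\geq0.32,\quad4ab\geq B^2+0.01.
\end{equation}
This gives \eqref{e:Q}, since $B\leq\frac52$, and since for $rr'\leq0$ the
cross term is non--negative by \eqref{e:cross}.

\emph{The case $r'\geq0$.} By \eqref{e:Aplus}, $A_{n+1}\geq1+\delta+z$, so
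$b\geq0.79+1.79\,\delta+0.05\,z$. If $r>0$ we take $a=0.95$, and
$4ab\geq3+6.8\,\delta$. For $\delta\leq\frac12$ this exceeds
$1.01+10.5\,\delta\geq B^2+0.01$. For $\delta>\frac12$ it exceeds
$6.4>B^2+0.01$.

\emph{The case $r'<0$.} Now $0\leq z<s$. As $\Phi_{n+1}(y)/y$ is
non--decreasing,
\[
  A_{n+1}=\frac1s+z\,\frac{\Phi_{n+1}(s)-\Phi_{n+1}(z)}{s-z}
  \geq\frac1s+\frac{zu}s.
\]
The quantity $\frac1s+\frac{zu}s-1.32\,z$ is positive on $[0,s]$, as the values
at the endpoints computed below show. Hence
\[
  b\geq b(z):=1.79\Bigl(\frac1s+\frac{zu}s-1.32\,z\Bigr)-1.
\]
If $r<0$, then by \eqref{e:cross} we can take
$a=a(z):=1.32-|r'|=0.32+\delta+z$. The product of two positive affine functions
attains its minimum at an endpoint, so we only need to check $z=0$ and $z=s$.

For $s\geq\frac12$ we have $b(0)=0.79+1.79(\delta+\omega)$. Since
$u\geq1-2.03\,\delta$ by \eqref{e:pu}, we also have
$b(s)\geq1.79(0.68+0.29\,\delta+\omega)-1>0.2$. Therefore
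\begin{align*}
  4a(0)b(0)&\geq1.011+5.45\,\delta+9.45\,\omega,\\
  4a(s)b(s)&\geq1.146+2.74\,\delta+9.45\,\omega.
\end{align*}
By \eqref{e:B}, the first is at least $B^2+0.011$, and the second exceeds $B^2$
by at least $0.146-1.26\,\delta+2.95\,\delta^2\geq0.011$.

For $s<\frac12$ we have $a(0)\geq0.82$, $b(0)\geq2.58$, $a(s)=1.32$ and
$b(s)\geq1.39$, so both products $4ab$ exceed $7>B^2+0.01$. In all cases
$b>0.2$ and $z\leq1$, and the claim is proved.
\end{proof}

\section{The barrier lemma}\label{s:barrier}

Let $h=\log\mu$ be small and think of $\xi_n=hn$ as a space variable. Formally
$w^2$ is then conserved with flux $2w^3$, while $w$ obeys a one--sided balance
with flux $\frac32w^2$. For convex scalar conservation laws one entropy
inequality is enough to select the entropy solution \cite{Pan94,DelOttWes04}.
Our proof is a discrete version of the idea of De~Lellis, Otto and
Westdickenberg \cite{DelOttWes04}, which is to test that inequality against the
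part of the primitive lying above a barrier.

Given $\gamma\in(0,\frac14)$, set $q=1/\gamma$ and
\begin{equation}\label{e:R}
  R_n=h\sum_{j\geq n}\e^{-q\xi_j}w_j^2,\qquad
  \bar R(\xi)=\frac{\e^{-(q-2\gamma)\xi}}{q-2\gamma}.
\end{equation}
The barrier $\bar R$ corresponds to the profile $w=\e^{\gamma\xi}$.

\begin{lemma}\label{l:barrier}
There is $h_0(\gamma)>0$ with the following property. Let $h\leq h_0$,
$\alpha\in[0,1]$, $\gamma_0\in[0,\frac12]$, and let $(w_n)_{n\in\Z}$ be a
positive solution on $[-1,0]$ of
\begin{equation}\label{e:macro}
  \e^{-\xi_n}\dot w_n=\frac\alpha h\bigl(w_{n-1}^2-w_nw_{n+1}\bigr)
    -(1-\alpha)\e^{\gamma_0\xi_n}w_n.
\end{equation}
If $R_n(t)\leq\bar R(\xi_n)$ for all $n\in\Z$ and $t\in[-1,0]$, then
$R_0(0)<\bar R(0)$.
\end{lemma}
\begin{proof}
Suppose that $R_0(0)=\bar R(0)$. We choose, in this order, a small $\epsilon>0$,
a large integer $L$, and a small $h$. We write $\eta=\epsilon^2$ and assume
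$(L+2)h\leq\eta$. Constants $C,c$ depend only on $\gamma$, while $C_L$ may also
depend on $L$ and $\epsilon$. The hypothesis gives
\begin{equation}\label{e:local}
  h\sum_{k\leq\xi_n<k+1}w_n^2\leq C\e^{2\gamma k},\qquad k\in\Z,
\end{equation}
so all series below converge uniformly in time.

\emph{Step 1: balance laws.} Let $d_n=w_{n+1}-w_n$, $F_n=w_n^2w_{n+1}$ and
$J_n=w_n^2+\frac12w_{n+1}^2$. Then
\begin{equation}\label{e:entropy}
  \e^{-\xi_n}\dot w_n=\frac\alpha h\Bigl(J_{n-1}-J_n+\frac12d_n^2\Bigr)
    -(1-\alpha)\e^{\gamma_0\xi_n}w_n.
\end{equation}
Multiply by $h\e^{-q|\xi_n|}$, sum by parts, integrate in time and use
\eqref{e:local}. This gives
\begin{equation}\label{e:D}
  \int_{-1}^0\alpha D\,dt\leq Ch,\qquad D=h\sum_n\e^{-q|\xi_n|}d_n^2.
\end{equation}
Moreover $\dot R_n=2\alpha\e^{(1-q)\xi_n}F_{n-1}-G_n$, where
\[
  G_n=2\alpha\bigl(1-\e^{(1-q)h}\bigr)\sum_{j\geq n}\e^{(1-q)\xi_j}F_j
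    +2(1-\alpha)h\sum_{j\geq n}\e^{(1+\gamma_0-q)\xi_j}w_j^2
\]
is non--increasing in $n$.

For $y,v\geq0$ we have $y^3\geq\frac32vy^2-\frac12v^3$. Taking
$y=\min\{w_j,w_{j+1}\}$ gives
$F_j\geq\frac32vw_j^2-\frac12v^3-3vw_j|d_j|$. With $v=\e^{-\xi_j}$ and the
Cauchy--Schwarz inequality we obtain, for $|\xi_n|\leq2\eta$,
\begin{equation}\label{e:G}
  G_n\geq\alpha(q-1)\Bigl(3R_n-\frac1{q+2}\Bigr)+(1-\alpha)R_n
    -C\eta-C\alpha\sqrt D.
\end{equation}
The choice $q=1/\gamma$ ensures that
\begin{equation}\label{e:kappa}
  3\kappa:=(q-1)\Bigl(3\bar R(0)-\frac1{q+2}\Bigr)-2
  =\frac{6\gamma}{(q-2\gamma)(q+2)}\in\bigl(0,\bar R(0)\bigr).
\end{equation}

\emph{Step 2: the test function.} Identify a sequence $(f_j)$ with the step
function equal to $f_j$ on $[\xi_j,\xi_{j+1})$. Let $If(\xi)$ and $Sf(\xi)$ be
its averages over $[\xi,\xi+h]$ and $[\xi,\xi+Lh]$. Define
\begin{gather*}
  u=S(\e^{-\xi_j}w_j),\qquad\bar E=S(\e^{-q\xi_j}w_j^2),\qquad
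  \bar F=SI(\e^{(1-q)\xi_j}F_{j-1}),\\
  \bar J=SI(J_{j-1}),\qquad\bar G=SI(G_j),\qquad
  Z=SI(R_j)-\bar R(\xi-h)+\eta^2(1+t)-\xi^2,
\end{gather*}
and let $\Omega(t)=\{\xi:Z(\xi,t)>0\}$. As $R_n$ is non--increasing in $n$, the
hypothesis gives $Z\leq\eta^2(1+t)-\xi^2$. Hence $Z\leq\eta^2$,
$\Omega(t)\subset(-\eta,\eta)$ and $\Omega(-1)=\emptyset$. For
$|\xi|\leq\eta$,
\begin{equation}\label{e:Z}
  Z_\xi=1+O(\eta)-\bar E,\qquad Z_t=2\alpha\bar F-\bar G+\eta^2,\qquad
  u_t\geq-\alpha\bar J_\xi-2u,
\end{equation}
where the inequality comes from \eqref{e:entropy}. Consider
\[
  \cL(t)=\int Z^+(1+\epsilon-u)\,d\xi,\qquad\cL(-1)=0.
\]

Since $u\leq(1+C\eta)\bar E^{1/2}\leq\frac12(1+\bar E)+C\eta$, we have
\[
  1+\epsilon-u\geq\frac\epsilon2+\frac12Z_\xi\qquad\text{on }\Omega.
\]
Integrating by parts, we find that for every non--negative, non--increasing
Lipschitz function $\psi$,
\begin{equation}\label{e:pos}
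  \int_\Omega\psi\,(1+\epsilon-u)\,d\xi\geq\frac\epsilon2\int_\Omega\psi\,d\xi,
  \qquad\text{and}\qquad\cL\geq\frac\epsilon2\int Z^+d\xi.
\end{equation}
In particular $\int Z^+u\leq(1+\epsilon)\int Z^+\leq2\eta^2|\Omega|$.

At $t=0$ we have $SI(R_j)\geq R_0=\bar R(0)$ for $\xi\leq-(L+1)h$. Hence
$Z\geq\eta^2/2$ on $[-c\eta^2,-(L+1)h]$, and for small $h$,
\begin{equation}\label{e:Lzero}
  \cL(0)\geq c\,\epsilon\eta^4.
\end{equation}

\emph{Step 3: the derivative of $\cL$.} On $\Omega$ we have
$SI(R_j)\geq\bar R(0)-C\eta$. So \eqref{e:G} and \eqref{e:kappa} give
\[
  \bar G\geq G_*:=2\alpha+2\kappa-C\alpha\sqrt D\qquad\text{on }\Omega.
\]
Insert \eqref{e:Z} into
$\dot\cL=\int_\Omega Z_t(1+\epsilon-u)-\int Z^+u_t$. Apply \eqref{e:pos} with
$\psi=(\bar G-G_*)^+$ and with $\psi=1$, and use $\int_\Omega Z_\xi=0$. For
a.e.\ $t$ we obtain
\begin{equation}\label{e:Ldot}
  \dot\cL\leq\alpha\int_\Omega P\,d\xi
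    -\Bigl(\frac{\kappa\epsilon}2-4\eta^2\Bigr)|\Omega|+C\alpha\sqrt D,
\end{equation}
where
\[
  P=(2\bar F-2)(1+\epsilon-u)+Z_\xi\Bigl(\frac32+3\epsilon-\bar J\Bigr).
\]

\emph{Step 4: a pointwise bound.} Fix $\xi\in\Omega\cap[\xi_n,\xi_{n+1})$. Then
$P$ depends only on the $w_j$ with $j\in W=\{n-1,\dots,n+L+1\}$. The averages
$S$ and $SI$ give each site a weight at most $1/L$, and exactly $1/L$ on
$W'=\{n+2,\dots,n+L-1\}$. Put
\[
  E=\frac1L\sum_{j\in W}w_j^2,\qquad\Delta=\frac1L\sum_{j,\,j+1\in W}d_j^2.
\]
We claim that
\begin{equation}\label{e:P}
  P\leq C\epsilon^2+C_L\sqrt\Delta+CE\Delta.
\end{equation}
Let $\vartheta$ be a small absolute constant, and let $M_L$ be large depending
on $L$. There are three cases.

Suppose $E\leq M_L$. If all $w_j$, $j\in W$, were equal to some $v\geq0$, we
would have
\[
  P\leq-\tfrac12(v-1)^4+\epsilon(v-1)^2(2v+1)+C\eta(1+v^4)\leq C\epsilon^2.
\]
The $w_j$ are bounded by $C_L$ and differ from each other by at most
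$C_L\sqrt\Delta$, so \eqref{e:P} follows.

Suppose $E>M_L$ and $\Delta\geq\vartheta E$. Then
$P\leq C_LE^{3/2}+CE^2\leq CE^2\leq CE\Delta$.

Suppose finally $E>M_L$ and $\Delta<\vartheta E$. Then
\[
  \frac1L\max_Ww_j^2\leq\frac EL+2\sqrt{E\Delta}
  \leq\Bigl(\frac1L+2\sqrt\vartheta\Bigr)E,
\]
so the five sites of $W\setminus W'$ carry a small fraction of $E$. As
$2w_{j-1}w_j=w_{j-1}^2+w_j^2-d_{j-1}^2$, we get
$\frac1L\sum_{W'}w_{j-1}w_j\geq0.95\,E$. By the Cauchy--Schwarz inequality,
\[
  u\bar F\geq\frac{1-C\eta}{L^2}\sum_{W'}w_j\sum_{W'}w_{j-1}^2w_j\geq0.9\,E^2.
\]
Moreover $100\leq c\sqrt{E/L}\leq u\leq C\sqrt E$ and
$\bar E\bar J\leq1.6\,E^2$. Hence
\[
  P\leq-1.96\,u\bar F+\bar E\bar J+2u+C\leq-0.1\,E^2+C\sqrt E\leq0.
\]
This proves \eqref{e:P}.

\emph{Step 5: conclusion.} Fix $\epsilon$ so small that
$C\epsilon^2+4\eta^2\leq\kappa\epsilon/2$. We have
$\int_\Omega\Delta\,d\xi\leq CD$, and $E\leq C/(Lh)$ by \eqref{e:local}.
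Integrating \eqref{e:Ldot} in time and using \eqref{e:P} and \eqref{e:D},
\[
  \cL(0)\leq C_L\sqrt h+\frac CL.
\]
For $L$ large and then $h$ small, this contradicts \eqref{e:Lzero}.
\end{proof}

\section{Regularity in the viscous case}\label{s:viscous}

In this section $\nu>0$ and $2<\beta\leq3$.

\begin{definition}
A \emph{Leray--Hopf solution} is a sequence of functions
$X_n\in C^1([0,\infty))$ satisfying \eqref{e:viscous} and, for all $t\geq0$,
\[
  \|X(t)\|_H^2+2\nu\int_0^t\sum_n(\lambda_nX_n)^2\,ds\leq\|x\|_H^2.
\]
A sequence is \emph{rapidly decreasing} if it is $O(\lambda_n^{-\gamma})$ for
every $\gamma$. A solution is \emph{smooth} on an interval if it is rapidly
decreasing uniformly on compact subintervals.
\end{definition}

Leray--Hopf solutions exist for every $x\in H$ \cite{Che08}. We use the critical
variables $U_n=w_n/\nu_{n+2}$, which are a constant multiple of
$\lambda_n^{\beta-2}X_n$ and solve
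\begin{equation}\label{e:U}
  \dot U_n=\nu\lambda_n^2\bigl(U_{n-1}^2-g^3U_nU_{n+1}-U_n\bigr).
\end{equation}
Since $\beta\leq3$, the energy inequality gives
\begin{equation}\label{e:UL2}
  \sum_n\int_0^\infty U_n^2\,dt<\infty.
\end{equation}

\subsection{Negative components and a criterion for smoothness}

Negative components are smoothed instantly. Related estimates for Galerkin
solutions with good data are in \cite{Fil17}.

\begin{lemma}\label{l:negative}
For a Leray--Hopf solution and $0<t_0<T$, the sequence $\sup_{[t_0,T]}U_n^-$ is
rapidly decreasing.
\end{lemma}
\begin{proof}
By \eqref{e:U},
\[
  U_n(t)\geq U_n(0)\exp\Bigl(-\nu\lambda_n^2\int_0^t(1+g^3U_{n+1})\,ds\Bigr).
\]
By \eqref{e:UL2}, $\int_0^T|U_{n+1}|\,ds\to0$. So for large $n$ and
$t\in[t_0,T]$ we have $U_n^-(t)\leq C\lambda_n\e^{-\nu\lambda_n^2t_0/2}$.
\end{proof}

The next statement is a variant of the criteria in \cite{BarMorRom11,Fil17}.

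\begin{proposition}\label{p:criterion}
Let $X$ be a Leray--Hopf solution and $0<t_0\leq T$. If
$\sup_{[t_0,T]}|U_n|\to0$, then $X$ is smooth on $(t_0,T')$ for some $T'>T$.
\end{proposition}
\begin{proof}
By the assumption and Lemma~\ref{l:negative}, there is $m$ such that for
$n\geq m$ we have $|U_n|\leq\frac15$ on $[t_0,T]$ and $g^3U_n\geq-\frac12$ on
$[t_0,T+1]$. Choose $T'\in(T,T+1)$ with $|U_m|\leq\frac14$ on $[t_0,T']$. For
$n>m$ and $t_0\leq s\leq t\leq T'$, Duhamel's formula gives
\[
  |U_n(t)|\leq\rho\,|U_n(s)|+2(1-\rho)\sup_{[s,t]}U_{n-1}^2,
  \qquad\rho=\e^{-\nu\lambda_n^2(t-s)/2}.
\]
By induction, $|U_n|\leq\frac14$ on $[t_0,T']$ for all $n\geq m$.

Given $t'\in(t_0,T')$, let $s_n=t'-(t'-t_0)\lambda^{m-n}$ and
$M_n=\sup_{[s_n,T']}|U_n|$. The same formula with $s=s_{n-1}$ gives
$M_n\leq\e^{-c\lambda_n}+2M_{n-1}^2$. Since $2M_{n-1}\leq\frac12$, we have
$M_n\to0$. Then $2\lambda^\gamma M_{n-1}\leq\frac12$ for large $n$, so
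$\lambda_n^\gamma M_n$ is bounded for every $\gamma$.
\end{proof}

\subsection{The a priori estimate}

Given $\beta_1\in(2,3)$, we set $\gamma=\frac12(3/\beta_1-1)\in(0,\frac14)$ and
$\lambda_*(\beta_1)=\e^{h_0(\gamma)/2}$.

\begin{proposition}\label{p:apriori}
Assume one of \emph{(i)}, \emph{(ii)}, \emph{(iii)}. Let $w$ be a positive
solution of \eqref{e:w}, smooth on a bounded interval $[t_1,T)$, with
$\sum_n\mu^{-n}w_n^2$ bounded. Assume that $\sup_t(|f_n|+|\dot f_n|)$ is rapidly
decreasing. Then $\sup_{[t_1,T)}w_n/\nu_n\to0$ as $n\to\infty$.
\end{proposition}
\begin{proof}
\emph{Case} (ii). We follow Zhang \cite{Zha26}, whose identity tolerates a
force. Let $\mathcal A=\sum_n(2\mu)^{-n}\dot w_n^2$. On differentiating
\eqref{e:w}, the cross terms cancel and
\[
  \tfrac12\dot{\mathcal A}
  =-\sum_n2^{-n}(w_{n+1}+\nu_n)\dot w_n^2+\sum_n(2\mu)^{-n}\dot w_n\dot f_n
  \leq C\sqrt{\mathcal A}.
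\]
So $\mathcal A$ is bounded, and $U_n=w_n/\nu_{n+2}$ satisfies
\[
  U_{n-1}^2=g^3U_nU_{n+1}+U_n+\varepsilon_n,\qquad
  |\varepsilon_n|\leq C\Bigl(\frac2{\mu g^4}\Bigr)^{n/2}.
\]
Multiplying by $U_n$ and summing, we get for every $j\geq0$
\[
  \sum_{n>j}U_n^2\leq2U_j^2U_{j+1}+\sum_{n>j}\varepsilon_n^2.
\]
The choice $j=0$ bounds $\sum U_n^2$ uniformly in time. At each time there is
then $j\in[m,2m)$ with $U_j^2\leq C/m$. Hence $\sum_{n\geq2m}U_n^2\leq C/m$,
uniformly in time.

\emph{Case} (i). We may assume that (ii) fails. Then $g^4\leq2/1.792$, so
$g\leq1.028$ and Lemma~\ref{l:lyapunov} applies. Take $m=0$ and let
$N\to\infty$. The boundary terms vanish, and
$\cL=\sum_n\sigma^nr_{n+1}^2$ satisfies $\dot\cL\leq C\sqrt\cL$. So $\cL$ is
bounded, and $M_n=\sup_tw_n$ obeys
\[
  M_{n+1}\leq\Phi_n(M_n)+C\sigma^{-n/2}\leq M_n+C\sigma^{-n/2}.
\]
Thus $M_n$ is bounded, which suffices if $g>1$. If $g=1$, then $\Phi_n=\Phi_0$
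and $M=\limsup M_n$ satisfies $M\leq\Phi_0(M)$. Hence $M=0$ by
Lemma~\ref{l:curve}.

\emph{Case} (iii). Here $h=\log\mu\leq h_0(\gamma)$, and $g=\e^{\gamma_0h}$ with
$\gamma_0=3/\beta-1\in(\gamma,\frac12)$. With the notation \eqref{e:R}, let
\[
  K(t)=\max_{n\geq1}R_n(t)/\bar R(\xi_n),
\]
which is continuous on $[t_1,T)$. If $K$ is bounded, then
$w_n\leq C\e^{\gamma hn}=o(\nu_n)$ and we are done.

Otherwise there are $t_k\uparrow T$ with
$K_k:=K(t_k)=\max_{[t_1,t_k]}K\to\infty$. Let the maximum defining $K(t_k)$ be
attained at $n_k$. The energy bound makes the $R_n$ uniformly bounded, so
$n_k\to\infty$. Put
\[
  a_k=K_k^{1/2}\e^{\gamma hn_k},\qquad
  \tau_k=\frac{\mu^{-n_k}}{ha_k+\nu_{n_k}},\qquad
  w_n^k(t)=\frac{w_{n_k+n}(t_k+\tau_kt)}{a_k}.
\]
Since $\tau_k\to0$, for large $k$ the functions $w_n^k$, $n>-n_k$, are defined
on $[-1,0]$. They solve \eqref{e:macro} with
$\alpha_k=ha_k/(ha_k+\nu_{n_k})$ and an additional force which tends to $0$.
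They satisfy $R_n\leq\bar R(\xi_n)$, with equality for $n=0$, $t=0$. In
particular $w_n^k\leq C_h\e^{\gamma\xi_n}$.

By the Ascoli--Arzel\`a theorem and dominated convergence, a subsequence
converges to a positive solution of \eqref{e:macro} on $\Z$, for some
$\alpha\in[0,1]$, with $R_n\leq\bar R(\xi_n)$ and $R_0(0)=\bar R(0)$. This
contradicts Lemma~\ref{l:barrier}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:viscous}}

By \eqref{e:UL2}, $U_n(t_0)\to0$ for a.e.\ $t_0>0$. For such $t_0$,
Proposition~\ref{p:criterion} with $T=t_0$ shows that $X$ is smooth on a maximal
interval $(t_0,T)$ with $T>t_0$. It is enough to prove that $T=\infty$.

Suppose that $T<\infty$ and fix $t_1\in(t_0,T)$. Let
$\varepsilon_n=\sup_{[t_1,T]}w_n^-$, which is rapidly decreasing by
Lemma~\ref{l:negative}. Then $\tilde w_n=w_n+\varepsilon_n$ is positive and
solves \eqref{e:w} on $[t_1,T)$ with
\[
  f_n=\mu^n\bigl(w_{n-1}^2-\tilde w_{n-1}^2-w_nw_{n+1}
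    +\tilde w_n\tilde w_{n+1}+\nu_n\varepsilon_n\bigr).
\]
After expansion, every term contains a factor $\varepsilon_{n-1}$,
$\varepsilon_n$ or $\varepsilon_{n+1}$. By the energy inequality and the
equation, $w_n$ and $\dot w_n$ grow at most exponentially in $n$, uniformly in
time. Hence $\sup_t(|f_n|+|\dot f_n|)$ is rapidly decreasing.

Proposition~\ref{p:apriori} applies to $\tilde w$ and gives
$\sup_{[t_1,T]}|U_n|\to0$. By Proposition~\ref{p:criterion}, $X$ is smooth
beyond $T$, a contradiction.\qed

\section{The inviscid problem}\label{s:inviscid}

A solution of \eqref{e:inviscid} is a sequence of $C^1$ functions satisfying the
equations. We use the following facts, which hold for every $\lambda^\beta>1$
and every positive $x\in H$.
\begin{itemize}
  \item There is exactly one solution \cite{BarMor13}.
  \item It is positive and $\|X(t)\|_H\leq\|x\|_H$. This follows from the
    integrating factor and from the identity
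    \begin{equation}\label{e:flux}
      \frac d{dt}\sum_{n\leq N}X_n^2=-2\lambda_N^\beta X_N^2X_{N+1}.
    \end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:inviscid}]
As in \cite{BarMorRom11}, we truncate \eqref{e:w} by setting $w_{N+1}=w_N$. The
truncated solutions are positive and have non--increasing energy, so
$w_n\leq\mu^{n/2}\|x\|_H$. By compactness and uniqueness they converge,
componentwise and locally uniformly in time, to the solution. It is therefore
enough to prove bounds on them that are independent of $N$.

Here $r_{n+1}=w_{n+1}-w_n$ and $r_{N+1}=0$. Fix $t>0$ and $0\leq m<N$. Let
$K_0=0$, and for $m\geq1$ let $K_m$ be any bound for $w_1,\dots,w_{m+1}$ on
$[0,t]$. Set
\[
  \mathcal M=\sum_{n=m}^{N-1}\sigma^{n-m}r_{n+1}^2.
\]
Since $\sigma<\mu^2$, Lemma~\ref{l:lyapunov} and H\"older's inequality give
\[
  \dot{\mathcal M}\leq\mu^m\bigl(CK_m^3-c\,\mathcal M^{3/2}\bigr)
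  \qquad\text{on }[0,t].
\]
Hence $\mathcal M(t)^{1/2}\leq C(K_m+\mu^{-m}/t)$, whatever the value of
$\mathcal M(0)$. Summing the differences $r_{n+1}$ we obtain
\begin{equation}\label{e:sup}
  \sup_nw_n(t)\leq C\Bigl(K_m+\frac{\mu^{-m}}t\Bigr),\qquad
  |w_{n+1}(t)-w_n(t)|\leq\frac Ct\sigma^{-n/2},
\end{equation}
where the second inequality is the case $m=0$.

For the first bound in \eqref{e:onsager} we may assume $x\neq0$. If
$t\|x\|_H\geq1$, take $m=0$. Otherwise take the least $m$ with
$\mu^{3m/2}t\|x\|_H\geq1$, and $K_m=\mu^{(m+1)/2}\|x\|_H$.

For the second bound, suppose that $w_n(0)\leq B$ for all $n$. Since
$\dot w_n\leq\mu^nw_{n-1}^2$, induction on $n$ shows that $w_n\leq2B$ up to time
$\mu^{-n}/(4B)$. Take the largest $m\geq1$ with $4Bt\mu^{m+1}\leq1$ and
$K_m=2B$, or $m=0$ if there is no such $m$. In both cases \eqref{e:sup} gives
$\sup_nw_n(t)\leq CB$.

By the second inequality in \eqref{e:sup}, the sequence
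$\lambda_n^{\beta/3}X_n=\lambda^{\beta/3}w_n$ converges locally uniformly on
$(0,\infty)$ to a function $a$. The rate is the one stated in
\eqref{e:spectrum}, with $\lambda^\theta=\sigma^{1/2}$. Letting $N\to\infty$ in
the integrated form of \eqref{e:flux},
\[
  \|X(t)\|_H^2-\|X(T)\|_H^2=2\lambda^{-\beta/3}\int_t^Ta^3\,ds,\qquad0<t<T.
\]
By \eqref{e:onsager}, $\|X(T)\|_H\to0$ as $T\to\infty$. By Fatou's lemma and the
energy bound, $\|X(t)\|_H\to\|x\|_H$ as $t\to0$. This proves
\eqref{e:spectrum}.
\end{proof}

\end{document}
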